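\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ul}{\underline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the complex quotient flow]
{A short proof of convergence for the complex quotient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Sun's convergence theorem for the complex quotient flow on closed K\"ahler manifolds. The flow is semiconcave in time, so one elliptic lemma yields both the uniform bound and equicontinuity. No blow-up argument or Liouville theorem is used, and the second order estimate is a single computation.
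\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a connected closed K\"ahler manifold with $\dim_{\mathbb C}M=n\geq2$, and $0\leq l<k\leq n$. A real $(1,1)$ form belongs to $\Gamma^k_\omega$ if the first $k$ elementary symmetric functions of its eigenvalues relative to $\omega$ are positive. Fix a smooth closed form $\chi\in\Gamma^k_\omega$ and a smooth function $\psi>0$. We write $dd^c=\frac{\sqrt{-1}}{2}\p\bar\p$ and $\chi_u=\chi+dd^cu$, and call $u$ \emph{admissible} if $\chi_u\in\Gamma^k_\omega$ everywhere. Our subject is the flow
\begin{equation}\label{flow}
 \frac{\p u}{\p t}=\log\frac{\chi_u^k\wedge\omega^{n-k}}{\chi_u^l\wedge\omega^{n-l}}-\log\psi,
 \qquad u(\cdot,0)=0.
\end{equation}

Its purpose is to solve the complex quotient equation
\begin{equation}\label{elliptic}
 \chi_u^k\wedge\omega^{n-k}=e^b\psi\,\chi_u^l\wedge\omega^{n-l}
\end{equation}
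for an admissible function $u$ and a constant $b$. If $e^b\psi$ is constant, integration shows that it equals
\begin{equation}\label{c}
 c=\frac{\int_M\chi^k\wedge\omega^{n-k}}{\int_M\chi^l\wedge\omega^{n-l}}.
\end{equation}
The case $(k,l)=(n,0)$ is the Monge--Amp\`ere equation, solved by Yau \cite{Yau} and, with a flow, by Cao \cite{Cao}. The case $(n,n-1)$ contains Donaldson's equation, which Song and Weinkove \cite{SW} treated with the $J$-flow. Hessian equations ($l=0$) were solved by Dinew and Ko\l odziej \cite{DK}, building on Hou, Ma and Wu \cite{HMW}. General quotients were solved by Sz\'ekelyhidi \cite{Sze} and Sun \cite{SunE} under a condition of the following kind.

\begin{definition}\label{def}
An admissible function $\ul u\in C^2(M)$ is a \emph{$\mathcal C$-subsolution} if, for each $x\in M$, the forms $X\geq\chi_{\ul u}(x)$ with $X^k\wedge\omega^{n-k}\leq\psi(x)X^l\wedge\omega^{n-l}$ make up a bounded set.
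\end{definition}

We prove the main theorem of Sun \cite{Sun}, which was also obtained by Phong and T\^o \cite{PT}. The normalization $\hat u$ is that of \cite{Sun} and is recalled in \eqref{hat}.

\begin{theorem}\label{main}
Assume that a $\mathcal C$-subsolution exists and that $\psi\geq c$ on $M$. Then \eqref{flow} has a smooth admissible solution $u$ on $M\times[0,\infty)$, and $\hat u(\cdot,t)$ converges in $C^\infty(M)$ to an admissible function $\hat u_\infty$ as $t\to\infty$. There is exactly one real number $b$ for which $(\hat u_\infty,b)$ solves \eqref{elliptic}.
\end{theorem}

The proofs in \cite{Sun,PT} have four main steps. The $L^\infty$ bound comes from the parabolic Alexandroff--Bakelman--Pucci (ABP) principle. The second order estimate follows the case analysis of \cite{HMW}. The gradient is bounded by blowing up and applying the Liouville theorem of \cite{DK} or its extension in \cite{Sze}. Convergence comes from a Harnack inequality.

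For elliptic equations the Liouville theorem has recently been bypassed. Chu and Liu \cite{CL} combine \cite{HMW} with a modulus of continuity. Guo and Song \cite{GS} bound the gradient by a maximum principle, using compactness in $C^0$; see also \cite{HZZ}. Their compactness comes from a stability estimate in the line of \cite{DK0,CX}, proved with an auxiliary Monge--Amp\`ere equation. These results do not apply as they stand to a time slice of \eqref{flow}. The right-hand side of the slice contains $\p_tu$, which is not known to be equicontinuous, and $\ul u$ need not be a subsolution for that right-hand side.

We remove both obstacles with the elementary inequality $\p_t^2u\leq(k-l)/t$. It reduces the $L^\infty$ bound to the elliptic ABP argument of B\l ocki \cite{Blo} and Sz\'ekelyhidi \cite{Sze}, and it then shows in a few lines that $\p_tu$ tends to a constant. A second use of the same ABP lemma gives a stability inequality of the form found in \cite{GS}, and hence equicontinuity. From there the gradient bound follows as in \cite{CL}, and convergence follows from uniqueness of the limit. We also prove the second order estimate, with a test function of the type used in \cite{HMW}, but without separating cases or splitting the indices. The only results quoted are the classical algebra of the operator, linear theory, short time existence and the Evans--Krylov theorem.

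\section{Preliminary}

This section fixes notation and collects the facts about the subsolution and about time derivatives. Put $\kappa=k-l$ and
\[
 F(X)=\log\frac{X^k\wedge\omega^{n-k}}{X^l\wedge\omega^{n-l}},\qquad X\in\Gamma^k_\omega .
\]
Traces and covariant derivatives refer to $\omega$. We use the following classical properties; see \cite{CNS,Spr}.

\begin{enumerate}
\item[(a)] At each point $\Gamma^k_\omega$ is an open convex cone, stable under adding nonnegative forms. Its elements have positive trace, so their eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ satisfy $|\lambda_i|\leq n\lambda_1$.
\item[(b)] The matrix $F^{i\bar j}=\p F/\p X_{i\bar j}$ is positive definite. The function $e^{F/\kappa}$ is concave, hence so is $F$, and $F\to-\infty$ at the boundary of the cone.
\item[(c)] If $X=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ in a unitary frame, then $F^{i\bar j}$ is diagonal and $F^{1\bar1}\leq\dots\leq F^{n\bar n}$, with $F^{i\bar i}=F^{1\bar1}$ when $\lambda_i=\lambda_1$. For every complex matrix $Y$,
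\begin{equation}\label{concave}
 -F^{p\bar q,r\bar s}Y_{p\bar q}\overline{Y_{s\bar r}}\geq\sum_i\gamma_i|Y_{i\bar1}|^2,
 \qquad \gamma_i=\frac{F^{i\bar i}-F^{1\bar1}}{\lambda_1-\lambda_i}\geq0,
\end{equation}
where $\gamma_i=0$ if $\lambda_i=\lambda_1$.
\end{enumerate}
By (a), admissible functions satisfy $\Delta v\geq-\tr\chi$. This bounds $\|\Delta v\|_{L^1}$, and Green's formula gives the standard fact that
\begin{equation}\label{L1}
 \{v-\max_Mv : v\text{ smooth and admissible}\}\ \text{ is precompact in }L^1(M).
\end{equation}

As in \cite{Sze}, the subsolution condition holds with room to spare.

\begin{lemma}\label{sub}
We may take $\ul u$ smooth, and there are $\delta,R>0$ such that $\chi':=\chi_{\ul u}-\delta\omega\in\Gamma^k_\omega$ and, at every point,
\begin{equation}\label{room}
 F(\chi'+P)>\log\psi+3\delta\qquad\text{whenever }P\geq0,\ \tr P\geq R.
\end{equation}
\end{lemma}

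\begin{proof}
By Definition~\ref{def}, each $x$ has an $R_x>0$ such that $F(\chi_{\ul u}+P)>\log\psi$ at $x$ for all $P\geq0$ of trace $R_x$. These $P$ form a compact set, so the inequality persists near $x$, and by ellipticity it extends to larger traces. A finite cover of $M$ gives a single $R$. The pairs $(x,P)$ with $P\geq0$ and $\tr P=R$ again form a compact set. On it the strict inequality survives a $C^2$-small smoothing of $\ul u$ and the insertion of a small $\delta$. Ellipticity extends it to $\tr P\geq R$.
\end{proof}

Since \eqref{flow} is parabolic at $u=0$, it has a smooth admissible solution on a maximal interval $[0,T)$ with $T>0$. We write $u(t)=u(\cdot,t)$, $X=\chi_u$, use dots for time derivatives, and set
\[
 \cL=F^{i\bar j}(X)\nabla_i\nabla_{\bar j}-\p_t .
\]
Constants $C$ depend only on $M,\omega,\chi,\psi,\ul u,k,l$.

\begin{lemma}\label{time}
The function $\max_M\dot u$ is nonincreasing and $\min_M\dot u$ is nondecreasing, so $|\dot u|\leq C$. Moreover $t\ddot u\leq\kappa$. Consequently, for $0<s<t<T$,
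\begin{equation}\label{quotient}
 \dot u(t)-\kappa\log\frac ts\leq\frac{u(t)-u(s)}{t-s}\leq\dot u(s)+\kappa\log\frac ts .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{flow} gives $\cL\dot u=0$, and the first assertion is the maximum principle. Differentiating again and using the concavity of $e^{F/\kappa}$, we get
\[
 \cL\ddot u=-D^2F(\dot X,\dot X)\geq\frac1\kappa\big(DF(\dot X)\big)^2=\frac{\ddot u^2}{\kappa}.
\]
Thus $\cL(t\ddot u)\geq\ddot u\,(t\ddot u/\kappa-1)$. At a positive maximum of $t\ddot u$ on $M\times[0,T']$, $T'<T$, the left side is nonpositive, so $t\ddot u\leq\kappa$. Hence $\dot u-\kappa\log t$ is nonincreasing in $t$, and averaging over $[s,t]$ gives \eqref{quotient}.
\end{proof}

The bound on $\ddot u$ is of Aronson--B\'enilan and Li--Yau type \cite{AB,LY}. For Monge--Amp\`ere flows it is a familiar tool; see \cite{GLZ} and \cite[Proposition~1.15]{DGL}.

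Let $V=\int_M\chi^l\wedge\omega^{n-l}$. The normalization is defined by
\begin{equation}\label{hat}
 J_l(v)=\int_0^1\!\!\int_Mv\,\chi_{sv}^l\wedge\omega^{n-l}\,ds,\qquad
 h(t)=\frac{J_l(u(t))}{V},\qquad \hat u=u-h .
\end{equation}
For admissible $v$, each $\chi_{sv}^l\wedge\omega^{n-l}$ is a positive measure of mass $V$. Therefore $J_l(v+a)=J_l(v)+aV$ for constants $a$, and
\begin{equation}\label{sign}
 J_l(\hat u)=0,\qquad \min_M\hat u\leq0\leq\max_M\hat u .
\end{equation}
Integration by parts gives
\[
 V\dot h=\int_0^1\frac{d}{ds}\Big(s\int_M\dot u\,\chi_{su}^l\wedge\omega^{n-l}\Big)ds
 =\int_M\dot u\,\chi_u^l\wedge\omega^{n-l}.
\]
Since $\dot u\leq e^{\dot u}-1$ and $\psi\geq c$, this is at most $c^{-1}\int_M\chi_u^k\wedge\omega^{n-k}-V=0$. Hence
\begin{equation}\label{h}
 \min_M\dot u\leq\dot h\leq0,\qquad \dot u\leq\p_t\hat u,\qquad|\p_t\hat u|\leq C.
\end{equation}
This is the only use of the hypothesis $\psi\geq c$. From now on $w=\hat u-\ul u$.

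\section{The $L^\infty$ estimate}

\begin{theorem}\label{C0}
We have $|\hat u|\leq C$ on $M\times[0,T)$.
\end{theorem}

The following lemma is the argument of \cite{Blo,Sze}. We state it for functions that need not be admissible, because Section~\ref{sec-gradient} uses it in that form.

\begin{lemma}\label{ABP}
Let $\phi\in C^\infty(M)$ and $U=\{\phi-\ul u<\min_M(\phi-\ul u)+\delta\}$. Suppose that $F(\chi_\phi)\leq\log\psi+3\delta$ at those points of $U$ where $\chi_\phi\in\Gamma^k_\omega$. Then
\[
 \min_M\phi\geq-C\big(1+\|\phi\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
Take a coordinate ball $B=\{|z|\leq1\}$, centered at a minimum point of $\phi-\ul u$, on which $\omega$ is uniformly comparable to the Euclidean metric. Fix a uniform $\epsilon\in(0,\delta)$ with $\epsilon\,dd^c|z|^2\leq\delta\omega$, and put
\[
 v=\phi-\ul u+\epsilon|z|^2,\qquad\Sigma=\{z\in U\cap B: D^2v(z)\geq0\}.
\]
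If $p\in\mathbb R^{2n}$ and $|p|<\epsilon$, then $v-p\cdot z$ is larger on $\p B$ than at $0$, so it attains its minimum at an interior point. There $Dv=p$, $D^2v\geq0$ and $v<v(0)+\epsilon$, so the point lies in $\Sigma$. Thus $Dv(\Sigma)$ contains the ball of radius $\epsilon$.

On $\Sigma$ we have $P:=\chi_\phi-\chi'\geq dd^cv\geq0$. So $\chi_\phi\in\Gamma^k_\omega$ there, and \eqref{room} forces $\tr P<R$. This bounds the trace of the nonnegative matrix $D^2v$, and hence its determinant. By the area formula,
\[
 \epsilon^{2n}\leq C\int_\Sigma\det D^2v\leq C\operatorname{vol}(U).
\]
Since $\phi\leq\min_M\phi+C$ on $U$, we also have $(-\min_M\phi-C)\operatorname{vol}(U)\leq\|\phi\|_{L^1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C0}]
Let $m(t)=\min_Mw(t)$, so that $m\leq C$ by \eqref{sign}. Fix $t_0>1$ with $\kappa\log\frac{t_0}{t_0-1}\leq\delta$. Call a time $t$ \emph{good} if $t\leq t_0$ or $m(t)\leq m(t-1)+\delta$.

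We claim that $|\hat u(t)|\leq C$ at good times. For $t\leq t_0$ this follows from \eqref{h}. If $t>t_0$ is good and $w(x,t)<m(t)+\delta$, then \eqref{quotient} and \eqref{h} give
\[
 \dot u(x,t)\leq u(x,t)-u(x,t-1)+\delta\leq w(x,t)-w(x,t-1)+\delta\leq3\delta .
\]
So Lemma~\ref{ABP} applies to $\phi=u(t)-\max_Mu(t)$, whose $L^1$ norm is bounded by \eqref{L1}. It gives $\osc_Mu(t)\leq C$, and \eqref{sign} proves the claim.

For an arbitrary $t$, let $N\geq0$ be the least integer such that $t-N$ is good. Then
\[
 C\geq m(t)\geq m(t-N)+N\delta\geq-C+N\delta .
\]
Hence $N\leq C$, and $|\hat u(t)|\leq C$ because $|\p_t\hat u|\leq C$.
\end{proof}

\section{The second order estimate}

\begin{theorem}\label{C2}
Let $T'<T$ and $K=1+\max_{M\times[0,T']}|\nabla w|^2$. Then $|\chi_u|\leq CK$ on $M\times[0,T']$.
\end{theorem}

\begin{proof}
Let $\lambda_1$ be the largest eigenvalue of $X$, and consider
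\[
 H=\log\lambda_1+\frac{|\nabla w|^2}{8K}+\frac12(A-w)^2 ,
\]
where $|\nabla w|^2=g^{i\bar j}w_iw_{\bar j}$ and the uniform constant $A\geq\sup|w|$ will be chosen at the end. The last two terms are bounded. By (a), it therefore suffices to prove $\lambda_1\leq CK$ at a maximum point of $H$ on $M\times[0,T']$. We may assume that $t>0$ and $\lambda_1\geq1$ there.

Choose normal coordinates at this point with $X=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. In $H$, replace $\lambda_1$ by the smooth function $\Lambda=X_{1\bar1}/g_{1\bar1}$, which is at most $\lambda_1$ and equals it at the point. Then $\nabla H=0$ and $\cL H\leq0$ there. All computations below are made at this point, with
\[
 a=A-w,\qquad \cF=1+\sum_iF^{i\bar i},\qquad Q=\sum_iF^{i\bar i}\lambda_i^2,\qquad
 E_i=\sum_j\big(|w_{ji}|^2+|w_{j\bar i}|^2\big).
\]
Until $A$ is chosen, no constant depends on it. We estimate $\cL$ of each of the three terms of $H$.

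\smallskip
\emph{The eigenvalue term.} Since $X$ is closed, $\omega$ is K\"ahler and $|X|\leq C\lambda_1$, we have
\[
 \Lambda_i=X_{1\bar1i}=X_{i\bar11},\qquad \Lambda_{i\bar i}=X_{i\bar i1\bar1}+O(\lambda_1).
\]
Two derivatives of \eqref{flow} give
\[
 \dot\Lambda=\sum_iF^{i\bar i}X_{i\bar i1\bar1}+F^{p\bar q,r\bar s}X_{p\bar q1}X_{r\bar s\bar1}-(\log\psi)_{1\bar1}.
\]
Applying \eqref{concave} to $Y=\nabla_1X$, we find $\cL\Lambda\geq\sum_i\gamma_i|\Lambda_i|^2-C\lambda_1\cF$. Hence
\begin{equation}\label{e1}
 \cL\log\Lambda\geq-\sum_i\mu_i\frac{|\Lambda_i|^2}{\lambda_1^2}-C\cF,\qquad
 \mu_i:=F^{i\bar i}-\lambda_1\gamma_i=F^{1\bar1}-\lambda_i\gamma_i .
\end{equation}
The first expression for $\mu_i$ shows that $\mu_i\leq F^{i\bar i}$. The second shows that $\lambda_1\mu_i\leq F^{1\bar1}\lambda_1+F^{i\bar i}|\lambda_i|$, because $\gamma_i\geq0$ always and $\gamma_i\leq F^{i\bar i}/\lambda_1$ for negative $\lambda_i$. As $F^{1\bar1}\leq F^{i\bar i}$, each of these two summands is at most $(F^{i\bar i}Q)^{1/2}$. Thus
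\begin{equation}\label{mu}
 \mu_i\leq\min\Big\{F^{i\bar i},\ \frac{2(F^{i\bar i}Q)^{1/2}}{\lambda_1}\Big\}.
\end{equation}

\emph{The gradient term.} One derivative of \eqref{flow} gives $\dot w_j=\sum_iF^{i\bar i}w_{i\bar ij}+O(\cF)$. Commuting third derivatives of $w$ costs $O(|\nabla w|)$, so
\begin{equation}\label{e2}
 \cL\frac{|\nabla w|^2}{8K}\geq\frac1{8K}\sum_iF^{i\bar i}E_i-C\cF .
\end{equation}

\emph{The subsolution term.} As in \cite{Guan,Sze,Sun}, we compare $F$ with its tangent plane at $X$. For $P=\operatorname{diag}(R,0,\dots,0)$, inequality \eqref{room} and concavity give
\[
 \log\psi+3\delta<F(\chi'+P)\leq F(X)-\sum_iF^{i\bar i}(w_{i\bar i}+\delta)+RF^{1\bar1}.
\]
Here $F(X)-\log\psi=\dot u\leq\dot w$ by \eqref{h}, and $F^{1\bar1}\leq Q/\lambda_1^2$. So $-\cL w\geq\delta\cF-RQ/\lambda_1^2$, and
\begin{equation}\label{e3}
 \cL\frac{(A-w)^2}{2}\geq\sum_iF^{i\bar i}|w_i|^2+a\delta\cF-\frac{aRQ}{\lambda_1^2}.
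\end{equation}

\emph{Conclusion.} The equation $H_i=0$ reads $\Lambda_i/\lambda_1=aw_i-\p_i|\nabla w|^2/(8K)$. By Cauchy--Schwarz, $\big|\p_i|\nabla w|^2\big|^2\leq2KE_i$, and therefore
\[
 \frac{|\Lambda_i|^2}{\lambda_1^2}\leq2a^2|w_i|^2+\frac{E_i}{16K}.
\]
We use the second bound in \eqref{mu} on the first summand, and the first bound on the second:
\begin{align*}
 \mu_i\frac{|\Lambda_i|^2}{\lambda_1^2}
 &\leq\frac{4a^2(F^{i\bar i}Q)^{1/2}}{\lambda_1}|w_i|^2+\frac{F^{i\bar i}E_i}{16K}\\
 &\leq\Big(F^{i\bar i}+\frac{4a^4Q}{\lambda_1^2}\Big)|w_i|^2+\frac{F^{i\bar i}E_i}{16K}.
\end{align*}
Insert this into \eqref{e1} and add \eqref{e2} and \eqref{e3}. Since $\sum_i|w_i|^2\leq K$ and $E_i\geq|w_{i\bar i}|^2\geq\frac12\lambda_i^2-C$, the result is
\[
 0\geq\cL H\geq\Big(\frac1{32K}-\frac{4a^4K+aR}{\lambda_1^2}\Big)Q+(a\delta-C_1)\cF ,
\]
with $C_1$ independent of $A$, $K$ and $T'$. Choose $A=\sup|w|+C_1/\delta$, which is bounded by Theorem~\ref{C0}. Then the last term is nonnegative. As $Q>0$, we conclude that $\lambda_1^2\leq32K(4a^4K+aR)\leq CK^2$.
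\end{proof}

\section{The gradient estimate}\label{sec-gradient}

\begin{theorem}\label{C1}
Both $|\nabla u|$ and $|\chi_u|$ are bounded on $M\times[0,T)$.
\end{theorem}

In view of Theorem~\ref{C2}, this will follow from the equicontinuity of the functions $\hat u(t)$. On a bounded time interval equicontinuity is a consequence of $|\p_t\hat u|\leq C$. For large times we first determine the limit of $\dot u$.

\begin{lemma}\label{speed}
If $T=\infty$, then $\dot u(t)$ converges uniformly to a constant $b\leq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{time}, the limits $b^+=\lim\max_M\dot u$ and $b^-=\lim\min_M\dot u$ exist, and $b^-\leq0$ by \eqref{h}. Fix $\tau>0$. By Theorem~\ref{C0}, the oscillation of $(u(t+\tau)-u(t))/\tau$ over $M$ is at most $C/\tau$. So \eqref{quotient} gives
\[
 \max_M\dot u(t+\tau)\leq\min_M\dot u(t)+\frac C\tau+2\kappa\log\Big(1+\frac\tau t\Big).
\]
Letting $t\to\infty$ and then $\tau\to\infty$, we get $b^+=b^-$.
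\end{proof}

\begin{lemma}\label{compact}
The family $\{\hat u(t):0\leq t<T\}$ is precompact in $C^0(M)$.
\end{lemma}

\begin{proof}
Take a sequence $t_j\in[0,T)$. If it has a bounded subsequence, then it has a Cauchy subsequence, along which $\hat u(t_j)$ is uniformly Cauchy by \eqref{h}. So assume $T=\infty$ and $t_j\to\infty$.

Let $0<\epsilon<1$, and let $s,t$ be so large that $|\dot u-b|\leq\epsilon\delta$ at both times. Put
\[
 \phi=\hat u(s)+\frac{\hat u(t)-\hat u(s)}{\epsilon},\qquad\text{so that}\qquad
 \chi_{u(t)}=(1-\epsilon)\chi_{u(s)}+\epsilon\chi_\phi .
\]
Wherever $\chi_\phi\in\Gamma^k_\omega$, concavity of $F$ and $b\leq0$ give
\[
 \epsilon\big(F(\chi_\phi)-\log\psi\big)\leq\dot u(t)-(1-\epsilon)\dot u(s)\leq\epsilon b+2\epsilon\delta\leq2\epsilon\delta .
\]
Thus Lemma~\ref{ABP} applies to $\phi$. Multiply its conclusion by $\epsilon$, use Theorem~\ref{C0}, and then exchange $s$ and $t$. This yields
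\begin{equation}\label{stability}
 \|\hat u(t)-\hat u(s)\|_{L^\infty}\leq C\big(\epsilon+\|\hat u(t)-\hat u(s)\|_{L^1}\big),
\end{equation}
with $C$ independent of $\epsilon$. By \eqref{L1} and Theorem~\ref{C0}, a subsequence of $\hat u(t_j)$ is Cauchy in $L^1$. Since $\epsilon$ is arbitrary, \eqref{stability} shows that it is Cauchy in $C^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C1}]
We argue as in \cite[Section~4]{CL}. There is an $r_0>0$ such that every smooth $v$ satisfies
\[
 |\nabla v(x)|\leq C\Big(\frac1r\osc_{B_r(x)}v+r\max_M|\Delta v|\Big),\qquad x\in M,\ 0<r\leq r_0 .
\]
This is the rescaled interior estimate for Poisson's equation \cite[Theorem~9.11]{GT}, combined with the Sobolev embedding. By Lemma~\ref{compact}, the functions $w(t)$, $0\leq t<T$, have a common modulus of continuity $\rho$. With $K=K(T')$ as in Theorem~\ref{C2}, we have $|\Delta w|\leq CK$ on $M\times[0,T']$. Taking $r=\epsilon/\sqrt K$ with $\epsilon\leq r_0$, we obtain
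\[
 \sqrt{\frac{K-1}{K}}\leq C_2\Big(\frac{\rho(2\epsilon/\sqrt K)}{\epsilon}+\epsilon\Big).
\]
Fix $\epsilon$ with $C_2\epsilon\leq\frac12$. If $K\to\infty$ as $T'\to T$, this inequality becomes $1\leq\frac12$ in the limit. So $K$ stays bounded, and Theorem~\ref{C2} bounds $\chi_u$.
\end{proof}

\section{Long time existence and convergence}

We now finish the proof of Theorem~\ref{main}. The form $\chi_u$ is bounded, and so is $F(\chi_u)=\dot u+\log\psi$. By (b), $\chi_u$ takes its values in a fixed compact subset $\mathcal K$ of $\Gamma^k_\omega$.

We use the Evans--Krylov theorem in the form that requires only a bound on the complex Hessian \cite{TWWY,Chu}. If a smooth solution $u$ of the equation in \eqref{flow} on $M\times[t-\tau,t]$ has $\chi_u\in\mathcal K$, then for some $\alpha\in(0,1)$ its $C^{2+\alpha,1+\alpha/2}$ norm on $M\times[t-\tau/2,t]$ is bounded in terms of $\mathcal K$, $\tau$, $\sup|u|$ and the data. (Replacing $F$ by the infimum of its tangent planes over $\mathcal K$ gives a concave equation that is uniformly parabolic in the real Hessian, to which \cite{Wang} applies.)

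Apply this with $\tau=\min\{1,T/2\}$ to the solution $u-h(t)$, where $t$ is the fixed final time. This solution is bounded on $[t-\tau,t]$ by Theorem~\ref{C0} and \eqref{h}. Schauder estimates then give
\begin{equation}\label{smooth}
 \sup_{0\leq t<T}\|\hat u(t)\|_{C^m(M)}<\infty\qquad\text{for every }m.
\end{equation}
If $T$ were finite, then \eqref{smooth} and $|\dot u|\leq C$ would make $u(t)$ converge smoothly to an admissible function as $t\to T$. The flow could be restarted from that function, contrary to maximality. Hence $T=\infty$.

By \eqref{smooth}, every sequence $t_j\to\infty$ has a subsequence along which $\hat u(t_j)$ converges in $C^\infty$ to an admissible function $v$. Lemma~\ref{speed} and \eqref{sign} give
\begin{equation}\label{limit}
 F(\chi_v)=\log\psi+b,\qquad J_l(v)=0 .
\end{equation}
Let $(v',b')$ be any smooth admissible solution of \eqref{limit}, with $b'$ in place of $b$. Then
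\[
 b-b'=a^{i\bar j}(v-v')_{i\bar j},\qquad
 a^{i\bar j}=\int_0^1F^{i\bar j}\big(s\chi_v+(1-s)\chi_{v'}\big)\,ds>0 .
\]
Evaluating at a maximum and at a minimum of $v-v'$ gives $b=b'$. By the strong maximum principle $v-v'$ is constant, and the constant is zero because $J_l(v)=J_l(v')$.

All subsequential limits therefore coincide, so $\hat u(t)$ converges in $C^\infty$ to a function $\hat u_\infty$. By \eqref{limit} the pair $(\hat u_\infty,b)$ solves \eqref{elliptic}, and we have just seen that $b$ is unique. This proves Theorem~\ref{main}. \qed

\end{document}
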